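\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}

\begin{document}

\title{A short proof of the sharp inverse bound for\\ diagonally dominant positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Hillar, Lin, and Wibisono on the $\infty$-norm of the inverse of a symmetric, diagonally dominant matrix with positive entries, including the case of equality. The proof uses one row of the system $Jx=b$ and the quadratic form $x^\top Jx$. It also applies to a wider range of parameters and to nonsymmetric matrices that are dominant by both rows and columns.
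\end{abstract}

\section{Introduction}

For a real $n\times n$ matrix $J$, put
\[
\Delta_i(J):=|J_{ii}|-\sum_{j\neq i}|J_{ij}|,\qquad i=1,\dots,n,
\]
and call $J$ \emph{diagonally dominant} when none of these numbers is negative. We write $|x|_\infty=\max_i|x_i|$ for vectors and $\|\cdot\|_\infty$ for the induced matrix norm, and we denote the all-ones column vector by $\ones$.

When every $\Delta_i(J)$ is positive, Varah's inequality~\cite{Varah} gives $\|J^{-1}\|_\infty\le 1/\min_i\Delta_i(J)$. This says nothing once some $\Delta_i(J)$ vanishes, as happens for the Fisher information matrices of random graph models with given expected degrees~\cite{HW}. Hillar, Lin, and Wibisono found that for symmetric matrices, a positive lower bound on the entries can replace strict dominance. The extremal matrix is a multiple of $S=(n-2)I+\ones\ones^\top$.

\begin{theorem}[{\cite[Theorem~1.1]{HLW}}]\label{Thm:Main}
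Suppose that $n\ge3$ and that $J$ is a symmetric, diagonally dominant $n\times n$ matrix whose entries are all at least $\ell>0$. Then $J$ is invertible and
\[
\|J^{-1}\|_\infty\le\frac1\ell\|S^{-1}\|_\infty=\frac{3n-4}{2\ell(n-2)(n-1)}.
\]
The inequality is strict unless $J=\ell S$.
\end{theorem}

The only earlier proof that we know is the original one~\cite[Sections~3--6]{HLW}, which has three stages. A deformation argument moves a maximizer to a corner of a box of matrices. The limits $\lim_{t\to\infty}(S+tP)^{-1}$ are then computed for all signless graph Laplacians $P$, in terms of the bipartite components of the graph. Lastly, a first-order expansion at $S$ gives uniqueness. Among related results, Yan~\cite{Yan} approximates $J^{-1}$ entrywise, with an error that depends also on an upper bound for the entries. M.~Lin~\cite{Lin} settled the determinant conjecture of~\cite{HLW}; determinants are not considered here.

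Our proof keeps $J$ fixed and examines a vector $x$ with $|Jx|_\infty\le1$. Suppose that $x$ has a positive coordinate as large as the claimed bound. The corresponding row of $Jx$ forces the sum of the coordinates to be quite negative, so the other coordinates are also large on average. This makes $x^\top Jx$ at least $\sum_i|x_i|$, which is the most that $|Jx|_\infty\le1$ allows. Every estimate must therefore be an equality, and this determines both $x$ and $J$.

The two ingredients are old. Looking at the row of a largest coordinate is the classical argument behind Varah's bound and the Levy--Desplanques theorem. Writing a diagonally dominant quadratic form as a sum of squares is also standard, and is done in~\cite[Lemma~7.1]{HLW}, where it leads to a bound on $\|J^{-1}\|_\infty$ of order $n^{-1/2}$. The point of this note is that the two together give the exact constant.

Section~\ref{Sec:Vector} contains the argument just sketched. In Section~\ref{Sec:MainProof} we deduce Theorem~\ref{Thm:Main} along with its two-parameter form. These two sections are self-contained and make up the whole proof. Section~\ref{Sec:Extensions} records some further consequences, and Section~\ref{Sec:Problems} poses a question.

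\section{Reduction to a Single Vector}\label{Sec:Vector}

Let $n\ge3$, and let $\lambda>0$ satisfy $(n-4)\lambda\le1$. In this section
\[
J=I+\lambda\ones\ones^\top+P,
\]
where $P$ is symmetric and diagonally dominant with nonnegative entries. Define
\[
\beta=\frac{(n-2)\lambda}{1+n\lambda},\qquad v=(1+\beta,\ \beta-1,\ \dots,\ \beta-1)^\top\in\R^n.
\]
The conditions on $n$ and $\lambda$ give $0<\beta\le\frac12$, and the definition of $\beta$ rearranges to
\begin{equation}\label{Eq:Beta}
1+\beta+\frac{\beta}{\lambda}=(n-1)(1-\beta).
\end{equation}

\begin{proposition}\label{Prop:Key}
If $|Jx|_\infty\le1$ and $x_1=|x|_\infty\ge1+\beta$, then $x=v$ and $v^\top Pv=0$.
\end{proposition}

\begin{proof}
All we need about $P$ is that $(Px)_1\ge0$ and $x^\top Px\ge0$; see Lemma~\ref{Lem:Dominance} below. Set
\[
s=\sum_{i=1}^n x_i,\qquad \mu=\frac1{n-1}\sum_{i=2}^n|x_i|.
\]
The first row gives $1\ge(Jx)_1\ge x_1+\lambda s$, so $-s\ge\beta/\lambda$. By~\eqref{Eq:Beta},
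\begin{equation}\label{Eq:Mean}
(n-1)\mu\ \ge\ -\sum_{i=2}^n x_i\ =\ x_1-s\ \ge\ 1+\beta+\frac\beta\lambda\ =\ (n-1)(1-\beta).
\end{equation}
Thus $\mu\ge1-\beta\ge\frac12$. The function $f(t)=t^2-t$ is strictly increasing on $[\frac12,\infty)$, and $|Jx|_\infty\le1$ implies $x^\top Jx\le\sum_i|x_i|$. Hence
\begin{align*}
0\ \ge\ x^\top Jx-\sum_{i=1}^n|x_i|
&=x^\top Px+\lambda s^2+f(x_1)+(n-1)f(\mu)+\sum_{i=2}^n(|x_i|-\mu)^2\\
&\ge 0+\frac{\beta^2}{\lambda}+f(1+\beta)+(n-1)f(1-\beta)+0\\
&=\beta\left(\frac\beta\lambda+(1+\beta)-(n-1)(1-\beta)\right)=0.
\end{align*}
The five terms were estimated one at a time, so all five estimates are equalities. This gives $x^\top Px=0$, $x_1=1+\beta$, and $|x_i|=\mu=1-\beta$ for $i\ge2$. Then~\eqref{Eq:Mean} is an equality throughout, so $x_i=-|x_i|$ for $i\ge2$. Therefore $x=v$.
\end{proof}

Here are the two facts about $P$ that were used.

\begin{lemma}\label{Lem:Dominance}
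Let $x\in\R^n$.
\begin{enumerate}[{\bf (a)}]
\item If $x_1=|x|_\infty$, then $(Px)_1\ge0$.
\item $\displaystyle x^\top Px=\sum_i\Delta_i(P)\,x_i^2+\sum_{i<j}P_{ij}(x_i+x_j)^2\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For {\bf (a)}, we have $(Px)_1\ge P_{11}x_1-\sum_{j\ne1}|P_{1j}|\,x_1=\Delta_1(P)\,x_1\ge0$. For {\bf (b)}, expand the squares.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:MainProof}

We prove a two-parameter statement, in which $S(\alpha,\ell)=\alpha I+\ell\ones\ones^\top$.

\begin{theorem}\label{Thm:General}
Let $n\ge3$, and let $\alpha,\ell>0$ satisfy $\alpha\ge(n-4)\ell$. Let $J=S(\alpha,\ell)+P$, where $P$ is symmetric and diagonally dominant with nonnegative entries. Then $J$ is invertible and
\begin{equation}\label{Eq:General}
\|J^{-1}\|_\infty\le\|S(\alpha,\ell)^{-1}\|_\infty=\frac{\alpha+2(n-1)\ell}{\alpha(\alpha+n\ell)}.
\end{equation}
The inequality is strict unless $P=0$.
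\end{theorem}

\begin{proof}
Dividing $J$ by $\alpha$, we may assume that $\alpha=1$. We are then in the setting of Section~\ref{Sec:Vector} with $\lambda=\ell$, and the right side of~\eqref{Eq:General} is $1+\beta$.

After relabeling coordinates and possibly replacing $x$ by $-x$, any vector $x$ satisfies $x_1=|x|_\infty$; relabeling does not affect the hypotheses. So Proposition~\ref{Prop:Key} shows that $|Jx|_\infty\le1$ implies $|x|_\infty\le1+\beta$. It follows that $J$ has trivial kernel and that $\|J^{-1}\|_\infty\le1+\beta$. This value is attained when $P=0$, since~\eqref{Eq:Beta} gives $\ones^\top v=-\beta/\lambda$ and hence $S(1,\lambda)v=v-\beta\ones=(1,-1,\dots,-1)^\top$.

Conversely, suppose that $\|J^{-1}\|_\infty=1+\beta$. Then some $x$ has $|Jx|_\infty\le1$ and $|x|_\infty=1+\beta$. After relabeling as above, Proposition~\ref{Prop:Key} gives $v^\top Pv=0$. No $v_i$ is zero, and neither is any sum $v_i+v_j\in\{2\beta,\,2\beta-2\}$ with $i\neq j$. By Lemma~\ref{Lem:Dominance}\,{\bf (b)}, every $\Delta_i(P)$ and every off-diagonal entry of $P$ vanishes, so $P=0$.
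\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Take $\alpha=(n-2)\ell$, so that $S(\alpha,\ell)=\ell S$, and let $P=J-\ell S$. For $i\ne j$ we have $P_{ij}=J_{ij}-\ell\ge0$, and $P_{ii}-\sum_{j\ne i}P_{ij}=\Delta_i(J)\ge0$. Thus Theorem~\ref{Thm:General} applies, and the right side of~\eqref{Eq:General} becomes $(3n-4)/(2\ell(n-2)(n-1))$.
\end{proof}

\begin{remark}
For $\alpha\ge(n-2)\ell$, Theorem~\ref{Thm:General} is~\cite[Theorem~6.1]{HLW}. The statement there asks only that $J$ be symmetric, diagonally dominant, and entrywise at least $S(\alpha,\ell)$, but its proof also uses $\Delta_i(J)\ge\Delta_i(S(\alpha,\ell))$, which is our hypothesis that $P$ is diagonally dominant. This condition is automatic in Theorem~\ref{Thm:Main} and cannot be dropped in general. For $n=3$, the matrix $J=S(2,2)$ is diagonally dominant and entrywise at least $S(3,1)$, yet $\|J^{-1}\|_\infty=\frac58>\frac7{18}=\|S(3,1)^{-1}\|_\infty$.
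\end{remark}

\section{Extensions of the Bound}\label{Sec:Extensions}

The proof of Proposition~\ref{Prop:Key} did not use the symmetry of $P$ or the signs of its entries, except through Lemma~\ref{Lem:Dominance}. This yields the following.

\begin{theorem}\label{Thm:NonSym}
Let $n,\alpha,\ell$ be as in Theorem~\ref{Thm:General}. Let $P$ be a real matrix with nonnegative diagonal such that $P$ and $P^\top$ are diagonally dominant. Then $J=S(\alpha,\ell)+P$ is invertible and satisfies~\eqref{Eq:General}. If $P$ is nonzero and has nonnegative entries, the inequality is strict.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{Lem:Dominance}\,{\bf (a)} is unchanged. The symmetric matrix $H=\frac12(P+P^\top)$ is diagonally dominant with nonnegative diagonal, so
\[
x^\top Px=x^\top Hx=\sum_i\Delta_i(H)\,x_i^2+\sum_{i<j}|H_{ij}|\,\big(x_i+\operatorname{sign}(H_{ij})\,x_j\big)^2\ge0.
\]
Hence Proposition~\ref{Prop:Key} holds, and~\eqref{Eq:General} follows as before. If $P$ has nonnegative entries and equality holds, the same argument as before gives $H=0$, and so $P=0$.
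\end{proof}

In particular, Theorem~\ref{Thm:Main} remains true if symmetry is weakened to diagonal dominance of $J^\top$. Dominance by rows alone is not enough~\cite[Remark~1.2]{HLW}.

The next example shows that the condition $\alpha\ge(n-4)\ell$ cannot be relaxed to $\alpha\ge(n-6)\ell$. It is one of the graph limits studied in~\cite[Section~4]{HLW}, and we verify it directly.

\begin{example}\label{Ex:Star}
Let $n\ge7$ and $\lambda>0$, and define $\beta$ as in Section~\ref{Sec:Vector}. The matrix $A=S(1,\lambda)$ has inverse $I-\frac{\lambda}{1+n\lambda}\ones\ones^\top$, so $\|A^{-1}\|_\infty=1+\beta$. With $e_1,\dots,e_n$ the standard basis, let $P=\sum_{j\ge3}(e_2+e_j)(e_2+e_j)^\top$. Its kernel is spanned by $e_1$ and $w=(0,1,-1,\dots,-1)^\top$. Put
\[
\gamma=1+\frac{(n-3)^2}{n-1},\qquad \theta=\frac{(n-4)\lambda}{1+\gamma\lambda},\qquad
z=(1+\theta)e_1+\Big(1-\frac{n-3}{n-1}\,\theta\Big)w,\qquad b=e_1+w.
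\]
Then $\lambda\ones^\top z=-\theta$, so $b-Az=\theta\big(\ones-e_1+\frac{n-3}{n-1}w\big)$. This vector is orthogonal to $e_1$ and $w$, and therefore equals $Py$ for some $y$. Now $(A+tP)(z+y/t)=b+Ay/t$ and $|b|_\infty=1$, so
\[
\liminf_{t\to\infty}\|(A+tP)^{-1}\|_\infty\ge1+\theta.
\]
Since $\theta>\beta$ exactly when $1/\lambda<n-6+\frac2{n-1}$, inequality~\eqref{Eq:General} fails in that range for large $t$. \qed
\end{example}

\section{Open Problems}\label{Sec:Problems}

Theorem~\ref{Thm:General} and Example~\ref{Ex:Star} leave undecided an interval of values of $\alpha/\ell$ of length less than $2$.

\begin{problem}
Let $n\ge7$. For which ratios $n-6+\frac2{n-1}\le\alpha/\ell<n-4$ does~\eqref{Eq:General} hold for every symmetric, diagonally dominant $P$ with nonnegative entries?
\end{problem}

\begin{thebibliography}{9}

\bibitem{HLW}
C.J.~Hillar, S.~Lin, and A.~Wibisono. \textit{Inverses of symmetric, diagonally dominant positive matrices.} arXiv:1203.6812, 2012.

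\bibitem{HW}
C.~Hillar and A.~Wibisono. \textit{Maximum entropy distributions on graphs.} arXiv:1301.3321, 2013.

\bibitem{Lin}
M.~Lin. \textit{An upper bound for the determinant of a diagonally balanced symmetric matrix.} arXiv:1212.1934, 2012.

\bibitem{Varah}
J.M.~Varah. \textit{A lower bound for the smallest singular value of a matrix.} Linear Algebra and its Applications, \textbf{11} (1975), 3--5.

\bibitem{Yan}
T.~Yan. \textit{Approximating the inverse of a diagonally dominant matrix with positive elements.} arXiv:1902.00668, 2019.

\end{thebibliography}

\end{document}
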